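\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HG}{\mathbf{H}}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}

\title{Inferring the Conley Index of an Arbitrary Isolated Invariant Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yim and Nanda showed how to infer the Conley index of a connected critical set of a smooth function from a finite sample, given an auxiliary function and a transversality bound. We prove such a theorem for every isolated invariant set of every Lipschitz vector field on a closed submanifold of Euclidean space. The main step is the construction of an index pair with reach at least $c_m\min\{\tau,\eta/L\}$. Here $m$ and $\tau$ are the dimension and reach of the manifold, $L$ is the Lipschitz constant, and $\eta$ is the size of forcing needed to destroy isolation. This bound and the resulting sample size are optimal up to factors depending on $m$. With two scales in place of one, the homological index is recovered at a sampling density independent of the dimension. We also find the exact threshold at which noisy evaluations of the field determine the index.
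\end{abstract}

\maketitle

\section*{Introduction}

Finitely many values of a vector field cannot tell us what its invariant sets are. A small change between the sample points may split a rest point in three or break a homoclinic loop. The Conley index is unaffected by small changes, and it still detects rest points, connecting orbits and chaos. It is therefore a natural target for inference, and one would like to know how much data it requires.

\subsection*{The Conley Index}
Let $M\subset\R^d$ be a closed smooth submanifold of dimension $m\geq1$ and reach $\tau$. We also allow $M=\R^m$, with $\tau=\infty$. Let $v$ be a tangent vector field with $|v(x)-v(y)|\leq L|x-y|$ in the norm of $\R^d$, where $L>0$. A nonempty compact set $K\subset M$ is an \emph{isolating neighbourhood} if its maximal invariant subset $S$ lies in its interior. The Conley index of $S$ is the pointed homotopy type of $N/N_-$ for an index pair $(N,N_-)$, and we write $\Con_\bullet(S)$ for its reduced integral homology \cite{conley}.

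We measure the robustness of isolation as follows. An \emph{$a$-trajectory} is a locally Lipschitz curve in $M$ with $|\dot\gamma-v(\gamma)|\leq a$ almost everywhere. Let $\Inv_aK$ be the union of all $a$-trajectories $\R\to K$. The \textbf{margin} of $K$ is
\[
\eta=\sup\{a\geq0:\Inv_aK\subset\intr K\}.
\]
Every isolating neighbourhood has positive margin (Lemma \ref{lem:margin}).

\subsection*{Topological Inference}
Write $A^\epsilon$ for the union of the closed Euclidean $\epsilon$-balls centred on $A$, and call $\X$ \emph{$\delta$-dense} in $A$ if $A\subset\X^\delta$. Niyogi, Smale and Weinberger \cite{nsw} proved that $\X^\epsilon$ has the homotopy type of a sampled manifold when the sample is dense relative to the reach. Tight constants, also for general sets of positive reach, are now known \cite{attali}.

Yim and Nanda \cite[Theorem A]{yn} brought the Conley index into this theory by building an index pair of positive reach. Their field is a gradient $-\nabla f$, and their $S$ is a connected set of critical points. The construction needs an auxiliary bounding function. The thresholds depend on the second derivatives of that function and on the angle at which two level sets cross. Periodic orbits, connecting orbits and chaotic sets lie outside its scope.

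\subsection*{This Paper}
We remove all of these restrictions and determine the correct scale for sampling. Let $K$ be any isolating neighbourhood, and fix a real number
\[
0<r\leq\min\{\tau,\eta/L\}.
\]

\begin{theorem*}[A]
There are constants $c_m\geq e^{-O(m^2)}$ and $C_m$, depending only on $m$, and an index pair $(N,N_-)$ for $S$ inside $K$ with the following properties.
\begin{enumerate}
\item Both $N$ and $N_-$ have reach at least $c_mr$.
\item Let $\X\subset M$ be finite and $\delta$-dense in $K$, and let $\delta/c_m\leq\epsilon\leq c_mr$. Then the inclusion
\[
(N,N_-)\hookrightarrow\big((\X\cap N)^\epsilon,(\X\cap N_-)^\epsilon\big)
\]
is a homotopy equivalence of pairs.
\item Let $V$ be the volume of $M\cap K^r$ and put $\nu=C_mV/r^m$. If $\X$ consists of at least $\nu\log(\nu/\kappa)$ independent uniform points of $M\cap K^r$, then with probability at least $1-\kappa$ the conclusion of \textup{(2)} holds for all $\epsilon\in[c_mr/2,c_mr]$.
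\end{enumerate}
\end{theorem*}

The speed $\sup|v|$ does not enter these bounds, and this is the main difficulty. When the speed is much larger than $\eta$, the boundary of an index pair may have to run almost parallel to the flow, and its pieces tend to meet in thin cusps. We obtain $N$ and $N_-$ by deleting from $K$ finitely many tubes around orbit segments, which we call capsules. A finite directed graph decides which capsules to delete, and a generic choice of their radii excludes cusps.

The dimension can be removed from the density threshold by using two scales.

\begin{theorem*}[B]
Let $\X\subset M$ be finite and $\delta$-dense in $K$, with $\delta\leq10^{-6}r$. The pairs $(\X_1,\X_1^-)\subset(\X_3,\X_3^-)$ of subsets of $\X$ defined in Section \ref{sec:twoscale} satisfy
\[
\Con_\bullet(S)\cong\operatorname{im}\Big[\HG_\bullet\big(\X_1^\delta,(\X_1^-)^\delta\big)\to\HG_\bullet\big(\X_3^{2\delta},(\X_3^-)^{2\delta}\big)\Big].
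\]
\end{theorem*}

These constructions use the flow of $v$, but noisy values of $v$ on the sample are enough. We regard $M$, $K$, $L$ and a lower bound for $\eta$ as known.

\begin{theorem*}[C]
Let $\X\subset M$ be finite and $\delta$-dense in $K$. Suppose that we observe only vectors $w_x$ with $|w_x-v(x)|\leq\sigma$ for $x\in\X$.
\begin{enumerate}
\item If $L\delta+\sigma<\eta$, then the data determine the Conley index of $S$. It equals the index in $K$ of the explicit field \eqref{eq:vhat}, to which Theorem \textup{(A)} applies with auxiliary centres.
\item If $L\delta+\sigma\leq\eta/4$, then every $L$-Lipschitz tangent field that fits the data to within $\sigma$ has the same index in $K$ as $v$. Theorems \textup{(A)} and \textup{(B)} apply to it with $r/2$ in place of $r$.
\item The threshold in \textup{(1)} is sharp. Whenever $L,\eta,\delta>0$ and $\sigma\geq0$ satisfy $L\delta+\sigma>\eta$, there are a ball $K\subset\R^m$ and such data which are consistent with two $L$-Lipschitz gradient fields of margin $\eta$ and different homological indices.
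\end{enumerate}
\end{theorem*}

Part (1) is a short consequence of Conley's continuation theorem. Together with (3), it shows that the density in Theorem (B) is optimal up to an absolute constant when $\eta/L\leq\tau$. Parts (1) and (3) of Theorem (A) have matching lower bounds on every manifold.

\begin{theorem*}[D]
Fix $M$ and numbers $L,\eta>0$ with $r=\eta/L\leq\tau/20$. Consider $L$-Lipschitz gradient fields and isolating neighbourhoods of margin at least $\eta$.
\begin{enumerate}
\item There is an example in which $N$ has reach at most $10r$ for every index pair $(N,N_-)$.
\item Suppose that $M$ contains $k\geq2$ points at mutual distances greater than $16r$. There is a set $K$, with $V/r^m$ equal to $k$ up to factors depending on $m$, such that any procedure which finds $\Con_0(S)$ for all these fields with probability at least $1-\kappa\geq7/8$, from exact values at $n$ independent uniform points of $M\cap K^r$, needs $n\geq k\log_4(k/3\kappa)$.
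\end{enumerate}
\end{theorem*}

The term $\tau$ in Theorem (A)(1) is also necessary, as $K=M$ shows. We do not know whether $c_m$ can be made independent of $m$. Our constants are not optimised, and where the hypotheses of \cite{yn} hold, the thresholds given there may be numerically better. Remark \ref{rem:yn} places that setting inside ours.

\subsection*{Related Work}
The margin is the analogue for isolating neighbourhoods of the intensity of attraction of Meyer and McGehee \cite{mm}. Isolation for differential inclusions is studied in \cite{thieme}. Using pseudo-orbits or directed graphs to find isolating neighbourhoods is standard \cite{fr,mmw}, and these methods succeed at all sufficiently fine resolutions. Conley indices of sampled maps are treated in \cite{bmmp} and, under a Gaussian process prior, in \cite{bghkmv}.

Several of our tools come from geometric inference. Perturbing the radii of balls goes back to sliver exudation \cite{sliver}, and the local lemma is used for similar purposes in \cite{bcy}. The reach of the complement of an offset is estimated in \cite{double}. The two-scale argument is that of \cite{cl,ceh}, and coupon collecting is used for lower bounds in \cite{brsw}.

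\subsection*{Outline}
Section \ref{sec:prelim} fixes notation. We construct the index pairs in Section \ref{sec:pairs} and bound their reach in Section \ref{sec:geometry}. Section \ref{sec:inference} proves the inference results, and Section \ref{sec:lower} proves the lower bounds. Section \ref{sec:technical} contains four auxiliary lemmas, which depend only on Section \ref{sec:prelim}.

\section{Conley Index Preliminaries}\label{sec:prelim}

Let $\phi_t$ be the flow of $v$. Interiors and boundaries are taken in $M$. Open and closed Euclidean balls are written $B(x,s)$ and $B[x,s]$.

\begin{definition}
Compact sets $N_-\subset N\subset M$ form an \textbf{index pair} for $S$ if:
\begin{enumerate}[label=\textbf{(IP\arabic*)}]
\item $S\subset\intr(N\setminus N_-)$, and $S$ is the maximal invariant subset of the closure of $N\setminus N_-$;
\item if $x\in N_-$ and $\phi_{[0,t]}x\subset N$, then $\phi_{[0,t]}x\subset N_-$;
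\item if $x\in N$ and $\phi_tx\notin N$ for some $t>0$, then $\phi_{[0,s]}x\subset N$ and $\phi_sx\in N_-$ for some $s\in[0,t]$.
\end{enumerate}
\end{definition}

The quotient $N/\emptyset$ is $N$ with a disjoint base point. The pointed homotopy type of $N/N_-$ depends only on $S$. By the continuation theorem, it is constant along a continuous path of flows for which $K$ remains isolating \cite{conley,salamon}.

\begin{lemma}\label{lem:margin}
The sets $\Inv_aK$ are compact, and $\eta>0$. If $v'$ is a Lipschitz tangent field with $\sup_K|v'-v|=b<\eta$, then $K$ has margin at least $\eta-b$ for $v'$, and the two fields have the same Conley index in $K$.
\end{lemma}

\begin{proof}
An $a$-trajectory is characterised by $|\gamma(t)-\gamma(s)-\int_s^tv(\gamma)|\leq a|t-s|$. By the Arzel\`a--Ascoli theorem, the sets $\Inv_aK$ are compact and decrease to $S$ as $a\downarrow0$. So they lie in $\intr K$ for small $a$. For $\lambda\in[0,1]$, an $a$-trajectory of $(1-\lambda)v+\lambda v'$ in $K$ is an $(a+b)$-trajectory of $v$. This bounds the margin and allows continuation.
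\end{proof}

Let $P_p$ be the orthogonal projection onto $T_pM$, and let $\omega_m$ be the volume of the unit $m$-ball. For $p,q\in M$ and $u\in T_pM$ we have:
\begin{enumerate}[label=\textbf{(M\arabic*)}]
\item $|(q-p)-P_p(q-p)|\leq|q-p|^2/2\tau$;
\item $\|P_p-P_q\|\leq|p-q|/\tau$;
\item $|\exp_pu-p-u|\leq|u|^2/2\tau$;
\item for $s\leq\tau/4$, the map $P_p$ shrinks distances in $M\cap B[p,s]$ by a factor of at most $2$, and this set has volume between $2^{-m}\omega_ms^m$ and $2^m\omega_ms^m$.
\end{enumerate}
Here (M1) is \cite[Theorem 4.18]{federer}, (M2) follows from \cite[Corollary 3]{blw}, and (M3) holds because geodesics have curvature at most $1/\tau$ \cite[Proposition 6.1]{nsw}. The lower volume bound follows from \cite[Lemma 5.3]{nsw}, and the rest of (M4) from (M1) and (M2).

\begin{remark}\label{rem:yn}
The larger set in the index pair of \cite{yn} is $K=\{f\leq\alpha\}\cap\{\tilde f\geq\beta\}$, where $\tilde f$ is a perturbation of $f$. Their assumption (G5) gives $|\nabla\tilde f-\nabla f|\leq|\nabla f|$, that is, $\ip{\nabla\tilde f}{\nabla f}\geq|\nabla\tilde f|^2/2$. Their regularity constant $\mu_0$ bounds $|\nabla f|$ and $|\nabla\tilde f|$ from below on the respective faces of $K$. So for $a<\mu_0/2$, an $a$-trajectory of $-\nabla f$ that meets a face crosses it, and $\eta\geq\mu_0/2$. Theorem (A) therefore applies with thresholds depending only on $m$, $\tau$, $\mu_0$, $V$ and the first two derivatives of $f$. The angle between the faces and the Hessian of the bounding function are not needed.
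\end{remark}

In Sections \ref{sec:pairs}, \ref{sec:geometry} and \ref{sec:technical}, and in the proofs of Theorems (A) and (B), we measure length in units of $r$ and time in units of $1/L$. Thus
\[
L=r=1,\qquad\tau\geq1,\qquad\eta\geq1.
\]
We use a time step $0<h\leq10^{-3}$ and the length $\rho=h/100$. Gr\"onwall's inequality gives $|\phi_tx-\phi_ty|\leq e^{|t|}|x-y|$ and $|v(\phi_tx)-v(x)|\leq(e^{|t|}-1)|v(x)|$. By the second estimate, short orbit segments are almost straight at any speed:
\begin{equation}\label{eq:straight}
|\phi_tx-\phi_sx-(t-s)v(x)|\leq7h\,|t-s|\,|v(x)|\qquad(|s|,|t|\leq6h).
\end{equation}

\section{Constructing Index Pairs}\label{sec:pairs}

\subsection{A Graph on a Sample}
Fix a finite set $Y\subset M$ that is $\rho$-dense in $K$. A point $y\in Y$ is a \emph{vertex} if $M\cap(\phi_{[0,30h]}y)^{11\rho}\subset K$. For vertices $y,y'$, draw an edge $y\to y'$ if $|\phi_ty-y'|\leq11\rho$ for some $t\in[h,30h]$. Loops are allowed. Let $I$ be the set of vertices that lie on bi-infinite directed walks. It is what remains after repeatedly deleting vertices with no incoming edge or no outgoing edge. Put
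\[
J=M\cap I^{2\rho}.
\]

\begin{proposition}\label{prop:core}
The compact set $J$ has the following properties.
\begin{enumerate}[label=\textup{\textbf{(J\arabic*)}}]
\item $S\subset J$.
\item $M\cap J^{1/4}\subset K$.
\item If $y\in M$ and both $\phi_{-s}y$ and $\phi_ty$ lie in $J^{7\rho}$ for some $s,t\in[h,30h]$, then $y\in\intr J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z=\Inv_{1/2}K$. Given an edge $y\to y'$ with time $t$, apply Lemma \ref{lem:steer} in reversed time, with $a=0$ and $b=1/2$, to steer from $y'$ onto the orbit of $y$. This takes time at most $33\rho<t$. We get a $\frac12$-trajectory of duration $t$ from $y$ to $y'$ that stays within $11\rho$ of $\phi_{[0,t]}y$, and hence in $K$. Concatenating these curves shows that $I\subset Z$. By Lemma \ref{lem:depth}, all points of $M$ at distance less than $1/3$ from $Z$ lie in $K$. This proves (J2).

If $x\in Z$ and $0\leq u\leq60h$, comparison with a $\frac12$-trajectory through $x$ gives $\dist(\phi_ux,Z)\leq(e^{60h}-1)/2<0.04$. Using Lemma \ref{lem:depth} again, we obtain:
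\begin{itemize}
\item[$(*)$] a point of $M$ within $11\rho$ of $\phi_{[0,30h]}Z$ lies in $K$, and it is a vertex if it belongs to $Y$.
\end{itemize}
For $p\in S$ and $n\in\mathbb Z$, choose $y_n\in Y$ within $\rho$ of $\phi_{nh}p$. These points are vertices by $(*)$, and $y_n\to y_{n+1}$. So $y_0\in I$, which proves (J1).

For (J3), choose $x,z\in I$ within $9\rho$ of $\phi_{-s}y$ and $\phi_ty$ respectively. Then $|y-\phi_sx|\leq10\rho$, so $y\in K$. Choose $y'\in Y$ within $\rho$ of $y$. It is a vertex by $(*)$, and $x\to y'\to z$. Hence $y'\in I$ and $y\in\intr J$.
\end{proof}

\subsection{Capsules}
Choose $x_1,x_2,\ldots\in K$ one at a time, subject to
\begin{equation}\label{eq:separated}
|x_j-\phi_tx_k|>\rho\qquad\text{for all }k<j\text{ and }|t|\leq h.
\end{equation}
The points are $\rho$-separated, so the process stops. When it does,
\begin{equation}\label{eq:cover}
\text{each }p\in K\text{ satisfies }|p-\phi_tx_j|\leq\rho\text{ for some }j\text{ and some }|t|\leq h.
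\end{equation}
Given radii $\rho_i\in[2\rho,3\rho]$, define the \emph{axes} and \emph{capsules}
\[
\Gamma_i=\phi_{[-3h,3h]}x_i,\qquad T_i=\bigcup_{|t|\leq3h}B(\phi_tx_i,\rho_ie^{-t}).
\]
Note that $p\in T_j$ in \eqref{eq:cover}. Our pair is
\begin{equation}\label{eq:pair}
\begin{aligned}
N&=K\setminus\bigcup\{T_i:\phi_{-3h}x_i\notin J\text{ or }\phi_{3h}x_i\notin J\},\\
N_-&=N\setminus\bigcup\{T_i:\phi_{11h}x_i\in J\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:pair}
For every choice of radii, $(N,N_-)$ is an index pair for $S$, and $N\subset J$.
\end{theorem}

\begin{proof}
Say that $p\in M$ \emph{follows $x_i$ with delay $t$} if $|t|\leq4h$ and $|p-\phi_tx_i|\leq3.1\rho$. In that case $|\phi_up-\phi_{u+t}x_i|\leq3.5\rho$ for $|u|\leq15h$. Put
\[
G_p=\{u\in[-15h,15h]:\phi_up\in J^{3.5\rho}\}.
\]
If $p$ follows $x_i$ with delay $t$ and $|s|\leq11h$, then:
\begin{enumerate}[label=(\roman*)]
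\item $\phi_sx_i\in J$ implies $s-t\in G_p$;
\item if $G_p$ has an element $\leq s-t-h$ and an element $\geq s-t+h$, then $\phi_sx_i\in J$.
\end{enumerate}
The second statement is (J3) applied to $y=\phi_sx_i$. The factor $e^{-t}$ in the radii gives a third:
\begin{enumerate}[label=(\roman*),start=3]
\item if $p\notin T_i$ and $\phi_sp\in T_i$ with $0<s\leq h$, then $p$ follows $x_i$ with a delay in $[-4h,-3h)$.
\end{enumerate}
Indeed, $|\phi_sp-\phi_tx_i|<\rho_ie^{-t}$ implies $|p-\phi_{t-s}x_i|<\rho_ie^{-(t-s)}$, which forces $t-s<-3h$.

Let $p\in N$, and take $j$ from \eqref{eq:cover}. Since $p\in T_j$, both points $\phi_{\pm3h}x_j$ lie in $J$. By (i),
\begin{equation}\label{eq:twosided}
G_p\text{ has an element}\leq-2h\text{ and an element}\geq2h\qquad(p\in N).
\end{equation}
Now (J3) gives $N\subset J$.

\emph{Axiom} (IP1). If $p\in S$, then $G_p=[-15h,15h]$ by (J1). If $p$ lies in the closure of $T_i$, then (ii) gives $\phi_sx_i\in J$ for all $|s|\leq11h$. So $p\in\intr N$. Moreover $p$ lies in some open capsule, and that capsule is deleted in forming $N_-$. Thus $S\subset\intr(N\setminus N_-)$. Maximality follows from $N\subset K$.

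\emph{Axiom} (IP2). It suffices to rule out $p\in N_-$ and $\phi_sp\in T_i$, where $0<s\leq h$ and $\phi_{11h}x_i\in J$. In that situation (iii) and (i) give an element of $G_p$ larger than $14h$. Take $j$ from \eqref{eq:cover}. By (ii) and \eqref{eq:twosided}, we have $\phi_{11h}x_j\in J$. Since $p\in T_j$, this contradicts $p\in N_-$.

\emph{Axiom} (IP3). Let $p$ be the last point of the maximal initial segment in $N$ of an orbit that leaves $N$. Since $p\in J\subset\intr K$, there is $s\in(0,h]$ such that $\phi_sp$ lies in a capsule $T_i$ deleted in forming $N$. By (iii), $p$ follows $x_i$ with a delay $t\in[-4h,-3h)$. Since $-3h-t\in(0,h]$, statement (ii) and \eqref{eq:twosided} give $\phi_{-3h}x_i\in J$. Suppose that $p\notin N_-$. Then (i) gives an element of $G_p$ that is at least $8h$. Since $3h-t\in(6h,7h]$, statement (ii) also gives $\phi_{3h}x_i\in J$. But then $T_i$ was not deleted in forming $N$. So $p\in N_-$.
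\end{proof}

\section{The Geometry of Capsule Complements}\label{sec:geometry}

In this section we take
\begin{equation}\label{eq:constants}
\Delta=12\cdot65^m,\qquad\theta=\frac1{6(m+1)^2\Delta^m},\qquad h=\Big(\frac{\theta}{4000}\Big)^2,\qquad\mu=\frac\theta{22}.
\end{equation}
Our goal is the following result, which applies to both $N$ and $N_-$.

\begin{theorem}\label{thm:reach}
The radii $\rho_i$ can be chosen so that, for every set $\mathcal A$ of indices with $E=K\setminus\bigcup_{i\in\mathcal A}T_i\subset J$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for $p\in E$ and $0<s\leq h\rho$, there is $p'\in M$ with $M\cap B[p',\mu s/8]\subset E\cap B[p,2s]$;
\item the reach of $E$ is at least $\mu\rho/2$.
\end{enumerate}
\end{theorem}

\subsection{Generic Radii}
Call indices $i$ and $j$ \emph{adjacent} if $\dist(\Gamma_i,\Gamma_j)\leq7\rho$. A \emph{clique} is a nonempty set of at most $m+1$ pairwise adjacent indices. For a clique $F$, put
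\[
\Phi_F=\min_{y\in M}\max_{i\in F}\big(\dist(y,\Gamma_i)-\rho_i\big).
\]
The next lemma says that capsules which almost have a common point can be made to overlap by a definite amount.

\begin{lemma}\label{lem:radii}
There are radii $\rho_i\in[2\rho,3\rho]$ with $|\Phi_F|>\theta\rho$ for every clique $F$.
\end{lemma}

\begin{proof}
Fix $i$. If $j$ is adjacent to $i$, then $x_j=\phi_{u_j}z_j$ with $|u_j|\leq6h$ and $z_j\in M\cap B[x_i,8\rho]$. Divide $[-6h,6h]$ into twelve intervals of length $h$. If $k<j$ and $u_j,u_k$ lie in the same interval, then \eqref{eq:separated} gives
\[
\rho<|x_j-\phi_{u_j-u_k}x_k|\leq e^{6h}|z_j-z_k|.
\]
By (M4), the $z_j$ belonging to one interval project to $\rho/4$-separated points of an $m$-ball of radius $8\rho$. There are at most $65^m$ such points. Hence at most $\Delta$ indices, including $i$, are adjacent to $i$, and $i$ lies in at most $\Delta^m$ cliques.

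Choose the radii independently and uniformly. Adding $s$ to all the radii in $F$ subtracts $s$ from $\Phi_F$. Split the cube $[2\rho,3\rho]^F$ into $|F|$ pieces according to which radius $\rho_i$ is smallest. On such a piece, use $\rho_i$ and the differences $\rho_j-\rho_i\in[0,\rho]$ as coordinates. For fixed differences, the event $|\Phi_F|\leq\theta\rho$ confines $\rho_i$ to an interval of length $2\theta\rho$. So this event has probability at most $q=2(m+1)\theta$.

The event is mutually independent of those for cliques disjoint from $F$. At most $D=(m+1)\Delta^m$ cliques meet $F$, counting $F$ itself. The Lov\'asz local lemma \cite[Corollary 5.1.2]{as} says that all the events can be avoided if $eqD\leq1$. Here $eqD=e/3$.
\end{proof}

\subsection{Escape Directions}
Fix these radii, and fix $\mathcal A$ and $E$ as in Theorem \ref{thm:reach}. Each ball in the definition of $T_i$ has radius within $10h\rho$ of $\rho_i$. Therefore
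\begin{equation}\label{eq:outside}
\dist(p,\Gamma_i)\geq\rho_i-10h\rho\qquad(p\in E,\ i\in\mathcal A).
\end{equation}
A \emph{contact} of $p\in E$ is a point $c\in\Gamma_i$, where $i\in\mathcal A$, with $|p-c|\leq\rho_i+20h\rho$.

\begin{lemma}\label{lem:escape}
For each $p\in E$ there is a unit vector $u\in T_pM$ such that $\ip u{c-p}\geq\mu\rho$ for all contacts $c$ of $p$.
\end{lemma}

\begin{proof}
We may assume that $p$ has a contact. It suffices to show that the convex hull of the vectors $P_p(c-p)$ has distance at least $\mu\rho$ from the origin, since $u$ can then be taken in the direction of its nearest point. By Carath\'eodory's theorem, we need only consider $m+1$ contacts $c_a\in\Gamma_{i(a)}$ at a time. We will find $q\in M$ with
\begin{equation}\label{eq:goal}
|q-p|\leq22\rho\qquad\text{and}\qquad\ip{P_p(c_a-p)}{q-p}\geq\theta\rho^2\quad\text{for all }a.
\end{equation}
This proves the lemma, because $\mu=\theta/22$.

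\emph{Step 1: a nearby point deep inside all the capsules.} The indices $i(a)$ form a clique $F$, and the point $p$ shows that $\Phi_F\leq20h\rho<\theta\rho$. By Lemma \ref{lem:radii}, $\Phi_F<-\theta\rho$. So there are $q\in M$ and times $|s_a|\leq6h$ such that the orbit segment from $c_a$ to $\phi_{s_a}c_a$ lies in $\Gamma_{i(a)}$ and $|q-\phi_{s_a}c_a|\leq\rho_{i(a)}-\theta\rho$.

The capsules may be long, so $q$ may be far from $p$. Let $s$ be the point of $[\min s_a,\max s_a]$ nearest to $0$. Replace $q$ by $\phi_{-s}q$ and each $s_a$ by $s_a-s$, which lies between $0$ and $s_a$. The orbit segments remain in their axes. Writing $c_a'=\phi_{s_a}c_a$, we now have
\begin{equation}\label{eq:deep}
|q-c_a'|\leq\rho_{i(a)}-\theta\rho+20h\rho,\qquad s_-:=\min s_a\leq0\leq s_+:=\max s_a.
\end{equation}
Each point $\phi_{s_a}p$ is within $e^{6h}|p-c_a|+|c_a'-q|\leq7\rho$ of $q$. So \eqref{eq:straight} gives $(1-7h)(s_+-s_-)|v(p)|\leq14\rho$, and then $|\phi_{s_+}p-p|\leq15\rho$. Hence $|q-p|\leq22\rho$ and $|c_a'-c_a|\leq29\rho$.

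\emph{Step 2: approximate convexity.} Fix $a$, and write $c,c',i$ for $c_a,c_a',i(a)$. By \eqref{eq:straight} we have $|s_a||v(c)|\leq30\rho$. For $\alpha\in[0,1]$, the same estimate puts $c+\alpha(c'-c)$ within $420h\rho$ of $\phi_{\alpha s_a}c\in\Gamma_i$. By \eqref{eq:outside},
\[
|c-p+\alpha(c'-c)|\geq\rho_i-430h\rho\geq|c-p|-450h\rho.
\]
Squaring gives $2\alpha\ip{c-p}{c'-c}\geq-(2800h+841\alpha^2)\rho^2$. With $\alpha=\sqrt h$, we get
\[
\ip{c-p}{c'-c}\geq-2000\sqrt h\,\rho^2=-\theta\rho^2/2.
\]
Now write $q-p=(c-p)+(c'-c)+(q-c')$. By \eqref{eq:outside} and \eqref{eq:deep},
\[
\ip{c-p}{q-p}\geq|c-p|\big(|c-p|-|q-c'|\big)-\theta\rho^2/2\geq\big(1.9(\theta-30h)-\theta/2\big)\rho^2.
\]
By (M1), replacing $c-p$ by $P_p(c-p)$ changes the left side by at most $|c-p|^2|q-p|^2/4\leq h\rho^2$. Since $58h\leq0.4\theta$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Bounding the Reach}

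\begin{proof}[Proof of Theorem \ref{thm:reach}]
Let $\mathcal B$ be the family of balls that make up the $T_i$ for $i\in\mathcal A$. Their centres and radii form a compact set. For $p\in E$, let $u$ be given by Lemma \ref{lem:escape}. By (J2), a point of $M$ within $1/4$ of $p$ belongs to $E$ as soon as it avoids all balls of $\mathcal B$.

(a) Put $p'=\exp_p(-su)$, and let $y\in M\cap B[p',\mu s/8]$. By (M3), $|y-p+su|\leq\mu s/4$, and so $|y-p|\leq2s$. If the centre $c$ of a ball of $\mathcal B$ is a contact of $p$, then $\ip{y-p}{c-p}\leq-s\mu\rho+3.1\rho\mu s/4<0$, and hence $|y-c|>|p-c|$. Every other ball is at distance at least $10h\rho>2s$ from $p$. Thus $y\in E$.

(b) Let $p$ be a nearest point of $E$ to $z\in\R^d$, with $D=|z-p|<\mu\rho/2$. We must show that $p$ is unique. Let $C$ be the compact set of centres of those balls of $\mathcal B$ whose boundary contains $p$. These centres are contacts. By Lemma \ref{lem:escape}, the convex cone generated by the vectors $P_p(c-p)$, for $c\in C$, is therefore closed.

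This cone contains $P_p(z-p)$. Otherwise some $w\in T_pM$ has $\ip w{z-p}>0$ and $\ip w{c-p}\leq0$ on $C$. Subtracting a small multiple of $u$ makes the latter inequalities strict. By compactness of $\mathcal B$, the point $\exp_p(tw)$ then lies in $E$ for small $t>0$, and it is closer to $z$ than $p$ is. This is impossible.

So $z-p=n+\sum_a\lambda_a(c_a-p)$, with $n\perp T_pM$, $c_a\in C$ and $\lambda_a\geq0$. Pairing with $u$ gives $\Lambda:=\sum\lambda_a\leq D/(\mu\rho)$. Also $|n|\leq D+4\rho\Lambda\leq D/(\mu\rho)$. For $y\in E\setminus\{p\}$, the inequality $|y-c_a|\geq|p-c_a|$ reads $2\ip{y-p}{c_a-p}\leq|y-p|^2$. Together with (M1), this yields
\[
2\ip{y-p}{z-p}\leq(\Lambda+|n|)\,|y-p|^2<|y-p|^2.
\]
That is, $|y-z|>|p-z|$.
\end{proof}

\section{Inference from Point Samples}\label{sec:inference}

\subsection{A Single Pair of Offsets}

\begin{proof}[Proof of Theorem \textup{(A)}]
Use the constants \eqref{eq:constants}, the radii of Theorem \ref{thm:reach} and the pair \eqref{eq:pair}. Put $c_m=\mu\rho/4$. This is an absolute multiple of $\theta^3$, so $c_m\geq e^{-O(m^2)}$. By Theorems \ref{thm:pair} and \ref{thm:reach}, $(N,N_-)$ is an index pair and both sets have reach at least $2c_m$. This proves (1).

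For (2), let $E$ be $N$ or $N_-$. Since $\delta\leq c_m^2$, Theorem \ref{thm:reach}(a) applies with $s=8\delta/\mu$. The point $p'$ there lies in $K$, so $B[p',\delta]$ contains a sample point. Hence $\X\cap E$ is $(16\delta/\mu)$-dense in $E$, and $16\delta/\mu\leq4\rho\epsilon\leq\epsilon/2$. By Lemma \ref{lem:offset}, the inclusion $E\subset(\X\cap E)^\epsilon$ is a homotopy equivalence. The two pairs in the statement are cofibred, because the first consists of compact Euclidean neighbourhood retracts and the second is semialgebraic. A map of cofibred pairs that is a homotopy equivalence on each member is an equivalence of pairs \cite[Chapter 6]{may}.

For (3), put $\delta=c_m^2/2$ and $C_m=8^m/(\omega_m\delta^m)$. Take a maximal subset of $K$ with mutual distances greater than $\delta/2$. The closed balls of radius $\delta/4$ about its points cut out disjoint subsets of $M\cap K^r$. By (M4) each has probability at least $1/\nu$, so there are at most $\nu$ of them. The sample misses one of them with probability at most $\nu e^{-n/\nu}\leq\kappa$, where $n$ is the sample size. If it meets all of them, it is $\delta$-dense in $K$.
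\end{proof}

The set $Y$ may be fixed in advance, so that $(N,N_-)$ does not depend on the sample. Since $\delta\leq\rho$, one may also take $Y=\X$.

\subsection{A Threshold Independent of Dimension}\label{sec:twoscale}
Take $h=10^{-3}$ and $\rho=10^{-5}$, and construct $J$ from $Y=\X$. For $0\leq k\leq4$, put
\[
N_k=\{y\in M:\phi_{[-(5-k)h,(5-k)h]}y\subset J\},\qquad N_k^-=\{y\in N_k:\phi_{[0,(5+k)h]}y\not\subset\intr J\}.
\]
These compact pairs are variants of those of Benci \cite{benci}. The sets in Theorem (B) are $\X_k=\X\cap N_k$ and $\X_k^-=\X\cap N_k^-$.

\begin{lemma}\label{lem:ladder}
Each $(N_k,N_k^-)$ is an index pair for $S$. For $k\leq3$ we have $M\cap N_k^\rho\subset N_{k+1}$ and $M\cap(N_k^-)^\rho\subset N_{k+1}^-$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:core}, $S\subset N_k\subset\intr J\subset K$. This gives (IP1). If $y\in N_k^-$ and $\phi_{[0,t]}y\subset N_k$, then the orbit of $y$ first leaves $\intr J$ at a time in $(t,(5+k)h]$. This gives (IP2). If $y\in N_k\setminus N_k^-$, then $\phi_sy\in N_k$ for all small $s>0$. This gives (IP3).

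Let $y\in N_k$ and $y'\in M$ with $|y-y'|\leq\rho$. For $|t|\leq(4-k)h$, the points $\phi_{t\pm h}y'$ lie in $J^{2\rho}$. So $y'\in N_{k+1}$ by (J3). If $y'\notin N_{k+1}^-$, then $\phi_{[-h,(6+k)h]}y'\subset J$. In that case (J3) gives $\phi_{[0,(5+k)h]}y\subset\intr J$, so $y\notin N_k^-$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{(B)}]
Let $\pi$ be the nearest point projection onto $M$. For $x\in M$ and $s<1$, it maps $B[x,s]$ into $B[x,2s]$. Since $4\delta\leq\rho$, Lemma \ref{lem:ladder} gives maps
\[
N_0\hookrightarrow\X_1^\delta\xrightarrow{\ \pi\ }N_2\hookrightarrow\X_3^{2\delta}\xrightarrow{\ \pi\ }N_4,
\]
each of which respects the subsets marked with a minus sign. Pass to the quotients by these subsets and take reduced homology. For the unions of balls this is relative homology.

The composites $N_0\to N_2$ and $N_2\to N_4$ are inclusions of index pairs, so they induce isomorphisms by Lemma \ref{lem:nested}. The second arrow therefore induces a surjection onto $\Con_\bullet(S)$, and the third induces an injection. Their composite is homotopic to the inclusion $\X_1^\delta\subset\X_3^{2\delta}$, as a map of pairs, along the segments from $z$ to $\pi(z)$.
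\end{proof}

The same factorisation recovers the cohomology ring and the homotopy groups of the index as images.

\subsection{Noisy Evaluations}

\begin{proof}[Proof of Theorem \textup{(C)}, parts \textup{(1)} and \textup{(2)}]
Choose $\delta'>\delta$ with $L\delta'+\sigma<\eta$. Put $\psi_x(y)=\max\{0,\delta'-|y-x|\}$ and
\begin{equation}\label{eq:vhat}
\hat v(y)=P_y\,\frac{\sum_{x\in\X}\psi_x(y)w_x}{\max\{\delta'-\delta,\sum_{x\in\X}\psi_x(y)\}}.
\end{equation}
This is a Lipschitz tangent field. For $y\in K$, the fraction is a convex combination of vectors within $L\delta'+\sigma$ of $v(y)$. So $\sup_K|\hat v-v|<\eta$, and Lemma \ref{lem:margin} gives (1). A field as in (2) differs from $v$ on $K$ by at most $2\sigma+2L\delta\leq\eta/2$, and the same lemma applies.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \textup{(C)}, part \textup{(3)}]
Put $R=2\eta/L$ and $K=B[0,R]\subset\R^m$. Define
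\[
v_\pm(x)=\pm g(|x|)\frac x{|x|},\qquad g(s)=\max\{0,\eta-L|s-R|\}.
\]
These are gradient fields. They are $L$-Lipschitz because $|g'|\leq L$ and $g(s)/s\leq L$. For $a<\eta$, an $a$-trajectory that meets $\partial K$ crosses it, while constant curves on $\partial K$ are $\eta$-trajectories. So both margins equal $\eta$. In both cases $S$ is the connected critical set $B[0,R/2]$. The pairs $(K,\partial K)$ and $(K,\emptyset)$ are index pairs for $v_+$ and $v_-$ respectively, so the indices are spheres of dimensions $m$ and $0$.

Put $\delta_0=\max\{0,\eta-\sigma\}/L<\delta$. Let $\X$ be a finite $(\delta-\delta_0)$-dense subset of $B[0,R-\delta_0]$. It is $\delta$-dense in $K$, and the data $w_x=0$ are within $\sigma$ of both fields.
\end{proof}

\begin{proof}[Proof of Theorem \textup{(D)}]
Put $R=4r$, and let $p_1,\dots,p_k\in M$ have mutual distances greater than $4R$. Let $\chi$ equal $1$ on $[0,R]$, vanish on $[2R,\infty)$, and be linear in between. For signs $e_j=\pm1$, put
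\[
W(y)=\sum_je_j\,\chi(|y-p_j|)(y-p_j),\qquad v(y)=\frac L3P_yW(y).
\]
The map $W$ is a $2$-Lipschitz gradient on $\R^d$ with $|W|\leq R$. So $v$ is a gradient on $M$, and it is $L$-Lipschitz by (M2).

Let $K$ be the union of the sets $K_j=M\cap B[p_j,R]$. On $K_j$, the field $v$ is $e_jL/3$ times the gradient of $|y-p_j|^2/2$. By (M1), this gradient has norm at least $\frac56|y-p_j|$. Hence $S=\{p_1,\dots,p_k\}$, and each $p_j$ is a sink or a source whose basin contains $K_j$. The field is normal to $\partial K$ and has norm at least $\frac5{18}LR>\eta$ there, so the margin is at least $\eta$. The set $K$, together with the boundaries of those $K_j$ that contain sources, is an index pair. Thus the rank of $\Con_0(S)$ is the number of sinks.

(1) Take two sinks at distance $5R\leq\tau$. Such points exist because, by (M1), the function $|y-p_1|$ on $M$ has no critical value in $(0,2\tau)$. Let $(N,N_-)$ be any index pair. Let $A$ be the set of points whose forward orbits stay in $N$ and converge to $p_1$. These orbits avoid $N_-$ by (IP2), so $A$ is open in $N$ by (IP3). The forward orbit of a limit point of $A$ stays in the closure of $N\setminus N_-$, and hence converges to $p_1$ or $p_2$. The basin of $p_2$ is open, so the limit is $p_1$ and $A$ is closed. Thus $p_1$ and $p_2$ lie in different components of $N$. If the reach of $N$ exceeded $5R/2=10r$, the segment between them would project to a path in $N$.

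(2) The set $M\cap K^r$ is the disjoint union of $k$ pieces $M\cap K_j^r\subset B[p_j,5r]$. By (M4), each has volume comparable to $r^m$. On the $j$-th piece, $v$ depends only on $e_j$. Choose the signs independently and uniformly. If some piece is not sampled, then given the data, no value of the number of sinks has probability greater than $1/2$. So the probability that some piece is not sampled is at most $2\kappa$.

Let $q_j$ be the probability of the $j$-th piece. The occupation numbers are negatively associated \cite{dr}. Together with convexity and $(1-1/k)^k\geq1/4$, this bounds the probability that all pieces are sampled by
\[
\prod_j\big(1-(1-q_j)^n\big)\leq\exp\big(-k(1-1/k)^n\big)\leq\exp\big(-k4^{-n/k}\big).
\]
Hence $k4^{-n/k}\leq-\log(1-2\kappa)\leq3\kappa$, which is the stated bound.
\end{proof}

\section{Technical Lemmas}\label{sec:technical}

Recall the normalisation $L=1$, $\tau\geq1$ and $\eta\geq1$.

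\begin{lemma}\label{lem:steer}
Let $\gamma:[0,\infty)\to M$ be an $a$-trajectory, and let $y\in M$ with $|y-\gamma(0)|=\beta\leq1$. Suppose that $\lambda=\frac56b-a-\beta>0$. Then there is a $b$-trajectory $\zeta$ with $\zeta(0)=y$ and $|\zeta(t)-\gamma(t)|\leq\max\{0,\beta-\lambda t\}$ for $t\geq0$. The same holds in reversed time.
\end{lemma}

\begin{proof}
Put $D=|\gamma-\zeta|$. While $0<D<2$, solve
\[
\dot\zeta=v(\zeta)+b\,\frac{P_\zeta(\gamma-\zeta)}{|P_\zeta(\gamma-\zeta)|}.
\]
By (M1), the denominator is at least $D\sqrt{1-D^2/4}$. Hence $\dot D\leq D+a-b\sqrt{1-D^2/4}$ almost everywhere. The right side is less than $-\lambda$ for $D$ in a neighbourhood of $[0,\beta]$. So $D$ decreases at rate at least $\lambda$ until it vanishes. From then on, let $\zeta=\gamma$. For reversed time, apply this to $-v$.
\end{proof}

\begin{lemma}\label{lem:depth}
Every point of $M$ at distance less than $1/3$ from $\Inv_{1/2}K$ lies in $\intr K$.
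\end{lemma}

\begin{proof}
Otherwise the distance $\beta$ between $\Inv_{1/2}K$ and $M\setminus\intr K$ lies in $(0,1/3)$. It equals $|y-\gamma(0)|$ for some $y\notin\intr K$ and some $\frac12$-trajectory $\gamma:\R\to K$. Choose $b<1$ with $\frac56b>\frac12+\beta$. Applying Lemma \ref{lem:steer} in both time directions gives a $b$-trajectory $\zeta$ through $y$ with $|\zeta(t)-\gamma(t)|<\beta$ for $t\neq0$. By the definition of $\beta$, this curve lies in $K$. So $y\in\Inv_bK$, which contradicts $b<\eta$.
\end{proof}

The last two lemmas are known, and we include the short arguments for the forms that we use.

\begin{lemma}\label{lem:nested}
An inclusion $(N,N_-)\subset(N',N_-')$ of index pairs for $S$ induces a pointed homotopy equivalence $\iota:N/N_-\to N'/N'_-$.
\end{lemma}

\begin{proof}
Let $\psi_t[x]$ be $[\phi_tx]$ if $\phi_{[0,t]}x\subset N\setminus N_-$, and the base point otherwise. Define $\psi_t'$ in the same way for the second pair. We use two facts from \cite[Section 4]{salamon}. First, $\psi$ and $\psi'$ are continuous semiflows. Second, for large $t$ there is a pointed homotopy equivalence that sends $[x]$ to $[\phi_{3t}x]$ if
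\[
\phi_{[0,2t]}x\subset N\setminus N_-\quad\text{and}\quad\phi_{[t,3t]}x\subset N'\setminus N'_-,
\]
and to the base point otherwise. Since $N\subset N'$, axiom (IP2) for the second pair shows that replacing $[t,3t]$ by $[2t,3t]$ does not change this condition. So the equivalence equals $\psi_t'\circ\iota\circ\psi_{2t}$, which is homotopic to $\iota$.
\end{proof}

\begin{lemma}[cf.\ \cite{nsw,yn}]\label{lem:offset}
Let $A\subset\R^d$ be compact with reach at least $2\epsilon$, and let the finite set $X\subset A$ be $(\epsilon/2)$-dense in $A$. Then $X^\epsilon$ deformation retracts onto $A$.
\end{lemma}

\begin{proof}
Let $z\in B[x,\epsilon]$ with $x\in X$, and let $q$ be its nearest point in $A$, which depends continuously on $z$. It suffices to show that the segment $[q,z]$ lies in $X^\epsilon$. Its points within $\epsilon/2$ of $q$ do so by density. Suppose that some other point of the segment lies outside $B[x,\epsilon]$. By convexity, $|x-q|>\epsilon$, and there is $y\in[q,z]$ with $|y-x|=\epsilon$ and $s=|y-q|\in(\epsilon/2,\epsilon]$. Federer's inequality \cite[Theorem 4.8(7)]{federer} gives $\ip{y-q}{x-q}\leq s|x-q|^2/4\epsilon$. Hence
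\[
\epsilon^2=|y-x|^2\geq s^2+|x-q|^2\Big(1-\frac s{2\epsilon}\Big)\geq s^2+\epsilon^2-\frac{s\epsilon}2>\epsilon^2,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.

\bibitem{attali} D. Attali, H. Dal Poz Kou\v{r}imsk\'a, C. Fillmore, I. Ghosh, A. Lieutier, E. Stephenson and M. Wintraecken, Tight bounds for the learning of homotopy \`a la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds, arXiv:2206.10485.

\bibitem{brsw} S. Balakrishnan, A. Rinaldo, A. Singh and L. Wasserman, Tight lower bounds for homology inference, preprint, 2013.

\bibitem{bghkmv} B. Batko, M. Gameiro, Y. Hung, W. Kalies, K. Mischaikow and E. Vieira, Identifying nonlinear dynamics with high confidence from sparse data, arXiv:2206.13779.

\bibitem{bmmp} B. Batko, K. Mischaikow, M. Mrozek and M. Przybylski, Conley index approach to sampled dynamics, arXiv:1904.03757.

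\bibitem{benci} V. Benci, A new approach to the Morse--Conley theory and some applications, \emph{Ann. Mat. Pura Appl.} 158 (1991).

\bibitem{bcy} J.-D. Boissonnat, F. Chazal and M. Yvinec, \emph{Geometric and Topological Inference}, Cambridge University Press, 2018.

\bibitem{blw} J.-D. Boissonnat, A. Lieutier and M. Wintraecken, The reach, metric distortion, geodesic convexity and the variation of tangent spaces, \emph{J. Appl. Comput. Topol.} 3 (2019).

\bibitem{double} F. Chazal, D. Cohen-Steiner, A. Lieutier and B. Thibert, Shape smoothing using double offsets, \emph{Proc. ACM Symposium on Solid and Physical Modeling}, 2007.

\bibitem{cl} F. Chazal and A. Lieutier, Weak feature size and persistent homology: computing homology of solids in $\R^n$ from noisy data samples, \emph{Proc. Symposium on Computational Geometry}, 2005.

\bibitem{sliver} S.-W. Cheng, T. Dey, H. Edelsbrunner, M. Facello and S.-H. Teng, Sliver exudation, \emph{J. ACM} 47 (2000).

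\bibitem{ceh} D. Cohen-Steiner, H. Edelsbrunner and J. Harer, Stability of persistence diagrams, \emph{Discrete Comput. Geom.} 37 (2007).

\bibitem{conley} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series 38, AMS, 1978.

\bibitem{dr} D. Dubhashi and D. Ranjan, Balls and bins: a study in negative dependence, \emph{Random Structures Algorithms} 13 (1998).

\bibitem{federer} H. Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93 (1959).

\bibitem{fr} J. Franks and D. Richeson, Shift equivalence and the Conley index, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{may} J. P. May, \emph{A Concise Course in Algebraic Topology}, University of Chicago Press, 1999.

\bibitem{mm} K. Meyer and R. McGehee, Intensity---a metric approach to quantifying attractor robustness in ODEs, \emph{SIAM J. Appl. Dyn. Syst.} 21 (2022).

\bibitem{mmw} K. Mischaikow, M. Mrozek and F. Weilandt, Discretization strategies for computing Conley indices and Morse decompositions of flows, arXiv:1511.04426.

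\bibitem{nsw} P. Niyogi, S. Smale and S. Weinberger, Finding the homology of submanifolds with high confidence from random samples, \emph{Discrete Comput. Geom.} 39 (2008).

\bibitem{salamon} D. Salamon, Connected simple systems and the Conley index of isolated invariant sets, \emph{Trans. Amer. Math. Soc.} 291 (1985).

\bibitem{thieme} C. Thieme, Isolating neighborhoods and Filippov systems: extending Conley theory to differential inclusions, arXiv:1912.13116.

\bibitem{yn} K. M. Yim and V. Nanda, Topological inference of the Conley index, arXiv:2206.10198.

\end{thebibliography}

\end{document}
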